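\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,parskip,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vout}{out}
\DeclareMathOperator{\vin}{in}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Graphs become hard to colour fractionally\\ at Hall ratio $2+1/\sqrt{\log n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
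\maketitle

\begin{abstract}
A graph with Hall ratio at most $2$ is bipartite, whereas Davies, Hatzel, and Yepremyan recently proved Walczak's conjecture that Hall ratio $2+\eps$ permits arbitrarily large fractional chromatic number. We locate the transition between these behaviours. For $n$-vertex graphs, Hall ratio $2+o(1/\sqrt{\log n})$ forces fractional chromatic number at most $2+o(1)$, Hall ratio $2+O(1/\sqrt{\log n})$ forces it to be bounded, and Hall ratio $2+\omega(1/\sqrt{\log n})$ allows it to tend to infinity. We also obtain a sharp fractional analogue of Folkman's theorem: if any $m$ vertices contain an independent set of size $m/2-O(m/\sqrt{\log m})$, then the fractional chromatic number is bounded, and no error term of larger order has this property.
\end{abstract}

\section{Introduction}

The \emph{Hall ratio} and the \emph{fractional chromatic number} of a graph $G$ are
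\[
\rho(G)\coloneqq\max_{\varnothing\neq X\subseteq V(G)}\frac{\abs{X}}{\alpha(G[X])}
\qquad\text{and}\qquad
\chi_f(G)\coloneqq\max_{w}\frac{w(V(G))}{\alpha_w(G)},
\]
where $w$ ranges over the non-zero weightings $V(G)\to[0,\infty)$ and $\alpha_w(G)$ is the largest weight of an independent set. They satisfy $\rho(G)\leq\chi_f(G)\leq\chi(G)$. The gap between the first two measures how much can be hidden from a test that counts vertices but cannot weigh them.

Harris conjectured that $\chi_f=O(\rho)$. Counterexamples were found by Blumenthal, Lidick\'y, Martin, Norin, Pfender, and Volec~\cite{BLMNPV}, and Dvo\v{r}\'ak, Ossona de Mendez, and Wu~\cite{DOW} showed that $\chi_f$ is unbounded even when $\rho\leq18$. Steiner~\cite{S} reached $3+\eps$, Rigaud and Walczak announced $3$, and Davies, Hatzel, and Yepremyan~\cite{DHY} reached $2+\eps$, as conjectured by Walczak. For $k$-uniform hypergraphs with $k\geq3$ the $\eps$ is not needed: Bitonti, Illingworth, Noohi, and Tan~\cite{BINT} proved that $\chi_f$ is already unbounded at the minimum Hall ratio $k/(k-1)$. Graphs are the exception, since $\rho\leq2$ makes a graph bipartite. So for graphs there is a transition to be found.

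\begin{question}\label{q}
How close to $2$ must the Hall ratio of an $n$-vertex graph be in order to control its fractional chromatic number\textup{?}
\end{question}

The existing bounds are far apart. If $\rho\leq2+\eps$, then odd cycles have length greater than $2/\eps$, and a standard ball-growing argument bounds $\chi_f$ when $\eps=O(1/\log n)$. Odd girth alone gives no more, because of Erd\H{o}s's graphs of logarithmic girth~\cite{E59}. In the other direction, the graphs of~\cite{DHY} have order at least triply exponential in $1/\eps$, and so need $\eps=\Omega(1/\log\log\log n)$. Our main result answers Question~\ref{q}.

\begin{theorem}\label{thm:main}
For every fixed $K>2$, the least Hall ratio of an $n$-vertex graph with fractional chromatic number at least $K$ is
\[
2+\Theta_K\Bigl(\frac{1}{\sqrt{\log n}}\Bigr).
\]
\end{theorem}

The resulting regimes are listed in Table~\ref{tab}.

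\begin{table}[ht]
\centering
\begin{tabular}{lcccc}
\toprule
Bound on $\rho-2$ & $0$ & $o(1/\sqrt{\log n})$ & $\Theta(1/\sqrt{\log n})$ & $\omega(1/\sqrt{\log n})$\\
\midrule
Largest $\chi_f$ & $2$ & $2+o(1)$ & $2+\Theta(1)$ & $\to\infty$\\
\bottomrule
\end{tabular}
\caption{The transition for $n$-vertex graphs. The last three columns follow from Theorem~\ref{thm:main}.}
\label{tab}
\end{table}

Both halves of the theorem hold in stronger forms. The \emph{defect} of $X\subseteq V(G)$ is $\df(X)\coloneqq\abs{X}-2\alpha(G[X])$. For $K>2$ let
\[
\kappa(K)\coloneqq\frac{\log(K-1)}{\sqrt{\log K}},
\]
which has order $K-2$ for $K\leq3$ and order $\sqrt{\log K}$ for $K\geq3$. All logarithms are natural. The colouring half makes no reference to the order of the graph.

\begin{theorem}\label{thm:colour}
There is an absolute constant $c>0$ such that, for every $K>2$, there is an $M\geq2$ with the following property. If
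\begin{equation}\label{eq:hyp}
\df(X)\leq\frac{c\,\kappa(K)\abs{X}}{\sqrt{\log(M+\abs{X})}}\qquad\text{for every }X\subseteq V(G),
\end{equation}
then $\chi_f(G)<K$.
\end{theorem}

The matching examples have large girth, and all their subgraphs are close to bipartite.

\begin{theorem}\label{thm:construct}
There is an absolute constant $C$ such that, whenever $K>2$, $g\geq3$, and $\log n\geq CgK^6(1+(K-2)^{-2})$, some $n$-vertex graph $G$ with girth at least $g$ and $\chi_f(G)\geq K$ has the following property. Every induced subgraph $G[X]$ can be made bipartite by deleting at most $C\sqrt g\,K^6(K-2)\abs{X}/\sqrt{\log n}$ vertices.
\end{theorem}

In particular, for $2<K\leq3$ and $n$ large in terms of $K$, the least Hall ratio in Theorem~\ref{thm:main} is $2+\Theta((K-2)/\sqrt{\log n})$ with absolute implied constants. We do not determine the dependence on $K$ as $K\to\infty$. Theorem~\ref{thm:construct} also gives graphs with $\rho=2+o(1)$ and $\chi_f\geq(\log n)^{1/15}$, while the bound stated in~\cite{DHY} is $(\log\log n)^{\Omega(\eps)}$ for $\rho\leq2+\eps$ with $\eps$ fixed.

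The defect has a long history. Folkman~\cite{F} proved that $\chi(G)\leq2+\max_X\df(X)$, and Reed~\cite{R} proved that a graph whose defects are bounded becomes bipartite after deleting a bounded number of vertices. Erd\H{o}s, Hajnal, and Szemer\'edi~\cite{EHS} studied graphs of large chromatic number whose $m$-vertex subgraphs are nearly bipartite, with an error that grows with $m$. For fractional colouring we determine the critical rate of growth. Given $f\colon\mathbb N\to[0,\infty)$, let $\mathcal G_f$ be the class of finite graphs in which $\df(X)\leq f(\abs X)$ for all non-empty $X$.

\begin{corollary}\label{cor:folkman}
The fractional chromatic number is bounded on $\mathcal G_f$ if $f(m)=O(m/\sqrt{\log m})$, and unbounded if $f(m)=\omega(m/\sqrt{\log m})$. If $f(m)=o(m/\sqrt{\log m})$ and $\eta>0$, then every graph in $\mathcal G_f$ has $\chi_f<2+\eta$ after the deletion of $O_{f,\eta}(1)$ vertices.
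\end{corollary}

Our examples are unbalanced random blow-ups of a template graph. Random graphs with layers of very different sizes go back to Pyber, R\"odl, and Szemer\'edi~\cite{PRS} and were applied to the Hall ratio in~\cite{DOW,S}. The idea of blowing up a template comes from~\cite{DHY}, where each template vertex has its own size and the template has large odd girth. Our template is built from a Hamming cube, and the number of different sizes does not depend on $\eps$. Each layer has its own random $2$-colouring, which is proper on all edges from that layer to later ones and is rarely wrong on any other edge.

The proof of Theorem~\ref{thm:colour} is longer. It turns a weighting with no heavy independent set into a subgraph, made of trees joined by odd paths, that has large defect. The factor $\sqrt{\log n}$ enters through a version of the structure theorem of Arora, Rao, and Vazirani~\cite{ARV}. It is applied to vectors that record which large independent sets have survived the paths chosen so far.

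Section~\ref{sec:walks} contains three tools for this argument. The examples are built in Section~\ref{sec:cube}, which can be read independently, and the remaining results are proved in Section~\ref{sec:hall}.

\section{Defect and odd walks}\label{sec:walks}

We write $N(I)$ for the set of vertices with a neighbour in $I$. A closed odd walk contains an odd cycle that is no longer than the walk. The vertex-set of an odd cycle has defect at least $1$, and
\begin{equation}\label{eq:super}
\df(X\cup X')\geq\df(X)+\df(X')\qquad\text{for disjoint }X,X'.
\end{equation}

A \emph{core} is a rooted tree in which each vertex at odd depth has exactly one child. Its vertices at even depth are \emph{outer}. These are the alternating trees of Edmonds~\cite{Ed}. As far as defect is concerned, a core behaves like a vertex and an odd path behaves like an edge.

\begin{lemma}\label{lem:cores}
Let $\Gamma$ be a graph with vertex-set $S$, and let $Q_a$ \textup{(}$a\in S$\textup{)} be disjoint cores in $G$ of height at most $r$. Suppose that for each $ab\in E(\Gamma)$ there is an odd path of length at most $p$ from an outer vertex of $Q_a$ to an outer vertex of $Q_b$, and that the interiors of these paths are disjoint from each other and from the cores. Then there is $X\subseteq V(G)$ with
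\[
\abs S\leq\abs X\leq\abs S+(p+2r)\abs{E(\Gamma)}\qquad\text{and}\qquad\df(X)\geq\abs S-2\alpha(\Gamma).
\]
\end{lemma}

\begin{proof}
Prune each $Q_a$ to the smallest subtree containing its root and all path ends in $Q_a$. This is still a core. Let $X$ consist of the vertices of the pruned cores and of the paths. The bounds on $\abs X$ are clear.

Let $I\subseteq X$ be independent, and let $S_I$ be the set of $a$ such that $I$ contains every outer vertex of $Q_a$. For each outer vertex $x$, the forest $Q_a-x$ has a perfect matching: match each vertex at odd depth to its neighbour further from $x$. Hence $2\abs{I\cap V(Q_a)}-\abs{V(Q_a)}$ equals $1$ if $a\in S_I$, and is at most $-1$ otherwise.

The interior $P$ of one of the paths has even order, so $2\abs{I\cap P}-\abs P\leq0$. If both ends of the path are in $I$, then $P$ is non-empty and $I$ misses its first and last vertices, so $2\abs{I\cap P}-\abs P\leq-2$. Summing,
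\[
2\abs I-\abs X\leq2\bigl(\abs{S_I}-\abs{E(\Gamma[S_I])}\bigr)-\abs S\leq2\alpha(\Gamma)-\abs S.\qedhere
\]
\end{proof}

For a positive integer $q$, a set $T$ of vertices is \emph{$q$-separated} in a graph if no odd walk of length less than $2q$ has both ends in $T$. The ends are allowed to coincide. A weighted graph is \emph{$\lambda$-expanding} if $w(N(I))\geq\lambda w(I)$ for every independent set $I$.

\begin{lemma}\label{lem:grow}
Let $(G,w)$ be $\lambda$-expanding with $\lambda>1$, let $Z\subseteq V(G)$, and let $T$ be $q$-separated in $G-Z$. Then the vertices within distance $q$ of $T$ in $G-Z$ have total weight at least
\[
\lambda^q\Bigl(w(T)-\frac{w(Z)}{\lambda-1}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $T_i$ be the set of ends of walks of length exactly $i$ from $T$ in $G-Z$. For $i<q$ this set is independent, so $w(T_{i+1})\geq\lambda w(T_i)-w(Z)$. With $z=w(Z)/(\lambda-1)$, this reads $w(T_{i+1})-z\geq\lambda(w(T_i)-z)$, and the lemma follows.
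\end{proof}

The next lemma produces separated sets. It is a variant of the structure theorem of~\cite{ARV}; see Lee~\cite{Lee} for a sharpened analysis and Agarwal, Charikar, Makarychev, and Makarychev~\cite{ACMM} for an antipodal version. We need a form in which only some vertices carry vectors and nothing is assumed about individual edges, so we give a direct proof. Similar maxima of Gaussian projections appear in Rothvoss's account of the structure theorem~\cite{Ro} and in Mendel's proof of the Johnson--Lindenstrauss extension theorem~\cite{Me}.

\begin{lemma}\label{lem:gauss}
Let $q\geq1$ and $j\geq2$ be integers and let $4/5\leq t\leq\sqrt j/2$. Let $H$ be a graph, let $Y\subseteq V(H)$, and assign a Euclidean unit vector $\varphi(x)$ to each $x\in Y$, using at most $2^j$ different vectors. Suppose that $\ip{\varphi(x),\varphi(y)}\leq-7/8$ whenever $x,y\in Y$ are joined by an odd walk of length at most $13q\sqrt j/t$. Then there is a random $q$-separated set $\mathbf T\subseteq Y$ with $\bP(v\in\mathbf T)\geq e^{-2t^2}/13$ for every $v\in Y$.
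\end{lemma}

\begin{proof}
Put $s=t/(2q)$. For $v\in Y$ and a vector $u$, let
\[
F_v(u)\coloneqq\max\bigl((-1)^i\ip{u,\varphi(x)}-si\bigr),\qquad D_v(u)\coloneqq F_v(u)-F_v(-u),
\]
where the maximum is over all $x\in Y$ and $i\geq0$ such that $H$ has a walk of length $i$ from $v$ to $x$. If $v,v'\in Y$ are joined by a walk of odd length $k$, then concatenating walks gives $F_v(-u)\geq F_{v'}(u)-sk$ and $F_{v'}(-u)\geq F_v(u)-sk$. Therefore
\begin{equation}\label{eq:lip}
D_v(u)+D_{v'}(u)\leq2sk.
\end{equation}
Let $Y_0$ be the set of $v\in Y$ with no odd walk of length less than $2q$ to a vertex of $Y$. Take a standard Gaussian vector $\mathbf u$ and let
\[
\mathbf T\coloneqq Y_0\cup\{v\in Y\colon D_v(\mathbf u)\geq t\}.
\]
This set is $q$-separated by \eqref{eq:lip}.

Fix $v\in Y\setminus Y_0$ and an odd walk of length less than $2q$ from $v$ to some $y\in Y$. We claim that every walk of length $i\leq12q\sqrt j/t$ from $v$ to a vertex $x\in Y$ satisfies
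\begin{equation}\label{eq:half}
(-1)^i\ip{\varphi(v),\varphi(x)}\geq1/2.
\end{equation}
For odd $i$ this follows from the hypothesis. For even $i$, both $v$ and $x$ are joined to $y$ by odd walks of length at most $i+2q\leq13q\sqrt j/t$. So $\varphi(v)$ and $\varphi(x)$ are both within distance $1/2$ of $-\varphi(y)$, and hence within distance $1$ of each other. This proves \eqref{eq:half}.

Suppose that a vector $z$ has $\abs{\ip{z,\varphi(x)}}\leq3\sqrt j$ for all $x\in Y$. Comparison with the walk of length $0$ shows that a walk attaining $F_v(z)$ has length at most $6\sqrt j/s=12q\sqrt j/t$. Using this same walk and \eqref{eq:half}, we get
\begin{equation}\label{eq:slope}
F_v(z+\xi\varphi(v))\geq F_v(z)+\xi/2\qquad\text{for all }\xi\geq0.
\end{equation}

Now write $\mathbf u=\xi\varphi(v)+\mathbf u'$ with $\mathbf u'\perp\varphi(v)$, so that $\xi$ is a standard normal variable independent of $\mathbf u'$. The event that $\abs{\ip{\mathbf u',\varphi(x)}}\leq2\sqrt j$ for all $x\in Y$ has probability at least $1-2^{j+1}e^{-2j}\geq1/2$. This event is invariant under $\mathbf u'\mapsto-\mathbf u'$ and $D_v$ is an odd function, so with probability at least $1/4$ the event holds and $D_v(\mathbf u')\geq0$. Independently, $t\leq\xi\leq2t$ with probability at least $te^{-2t^2}/\sqrt{2\pi}\geq4e^{-2t^2}/13$. When all of this happens, \eqref{eq:slope} applies to both $z=\mathbf u'$ and $z=-\mathbf u$. Adding the two inequalities gives $D_v(\mathbf u)\geq D_v(\mathbf u')+\xi\geq t$, so $v\in\mathbf T$.
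\end{proof}

\section{Graphs layered over a cube}\label{sec:cube}

The \emph{density} of a subset of a finite set is the proportion of elements that it contains. We use a weak form of Harper's vertex-isoperimetric inequality~\cite{H}. The induction below is known (see Christofides, Ellis, and Keevash~\cite{CEK}).

\begin{lemma}\label{lem:iso}
If $A,A'\subseteq\bF_2^D$ have densities $p,p'$ and no point of $A$ is within Hamming distance $h\in\mathbb N$ of a point of $A'$, then $p+p'+hpp'/\sqrt D\leq1$.
\end{lemma}

\begin{proof}
We first show that the outer vertex-boundary of a set of density $p$ has density at least $\sigma/\sqrt D$, where $\sigma=p(1-p)\leq1/4$. This is clear for $D=1$. For $D\geq2$, let the set have densities $p\pm x$ in two opposite facets, with $x\geq0$. The matching between the facets shows that the boundary has density at least $x$, so assume $x<\sigma/\sqrt D$. By induction within the facets, the boundary has density at least
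\[
\frac{\sigma-x^2}{\sqrt{D-1}}\geq\frac{\sigma(1-1/(4D))}{\sqrt{D-1}}\geq\frac{\sigma}{\sqrt D}.
\]
For $0\leq i\leq h$, the set of points within distance $i$ of $A$ has density in $[p,1-p']$. So each of the first $h$ steps increases this density by at least $pp'/\sqrt D$.
\end{proof}

Fix $K>2$. Let $k=\lceil16K^2\rceil$ and $L=\lceil2Kk\rceil$, let $d\geq\max\{L,(K-2)^{-2}\}$ be an integer, and put
\[
h\coloneqq\bigl\lceil8K(K-2)\sqrt{2d}\,\bigr\rceil\leq13K(K-2)\sqrt d.
\]
Let $\Omega=\bF_2^d\times\bF_2^{d+L}$. For $x=(x',x'')\in\Omega$, let $\bar x$ be obtained by flipping every coordinate of $x'$. For $a\in[L]$, define $\pi_a\colon\Omega\to\bF_2^d$ by
\[
\pi_a(x)_i\coloneqq x'_i+x''_{i+a}.
\]
The map $x\mapsto x''$ identifies each fibre of $\pi_a$ with $\bF_2^{d+L}$. For $a\neq b$, the linear forms $x''_{i+a}+x''_{i+b}$ ($i\in[d]$) are linearly independent, so $(\pi_a,\pi_b)$ is surjective. Thus $\pi_1,\dots,\pi_L$ are pairwise independent under the uniform measure on $\Omega$.

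The \emph{template} $H$ has vertex-set $[L]\times\Omega$, and $\{a\}\times\Omega$ is its $a$th \emph{layer}. Each layer is independent. For $a<b$, we join $(a,x)$ to $(b,y)$ if
\[
\pi_a(x)=\pi_a(\bar y)\quad\text{and}\quad x'',y''\text{ differ in at most $h$ coordinates.}
\]
The next two lemmas give the properties of $H$ that we need.

\begin{lemma}\label{lem:cuts}
For each $s\in[L]$ there is a random $2$-colouring of $H$ in which every edge is monochromatic with probability at most $2h/d$, and no edge from layer $s$ to a later layer is ever monochromatic.
\end{lemma}

\begin{proof}
Choose $i\in[d]$ uniformly and give $(a,x)$ the colour $\pi_s(x)_i$. For an edge from $(a,x)$ to $(b,y)$ with $a<b$,
\[
\pi_s(x)_i+\pi_s(y)_i=1+(x''+y'')_{i+a}+(x''+y'')_{i+s}.
\]
This vanishes for at most $2h$ values of $i$, and never vanishes if $a=s$.
\end{proof}

\begin{lemma}\label{lem:alpha}
Every independent set of $H$ has density at most $1/K-(K-2)/(4K^2)$.
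\end{lemma}

\begin{proof}
Let the set meet layer $a$ in $\{a\}\times A_a$, and let $p_a$ be the density of $A_a$ in $\Omega$. For $a<b$ and $x\in\Omega$, let $f_a(x)$ and $g_{a,b}(x)$ be the densities of $A_a$ and of $\bar A_b=\{\bar y\colon y\in A_b\}$ in the fibre of $\pi_a$ through $x$. Applying Lemma~\ref{lem:iso} in each fibre and averaging gives
\begin{equation}\label{eq:pair}
p_a+p_b+8K(K-2)\,\bE(f_ag_{a,b})\leq1.
\end{equation}

Let $\theta=1/(2K-2)$, and note that $\theta>1/(2K)\geq2/\sqrt k$. Suppose that $k+1$ indices have $p_a\geq\theta$, and let $b$ be the last of them. The function $g_{a,b}-p_b$ is the orthogonal projection of the indicator of $\bar A_b$ onto the mean-zero functions of $\pi_a$. These subspaces are orthogonal for different $a$, by pairwise independence. So one of the other $k$ indices $a$ has $\Var g_{a,b}\leq p_b/k$. As $\Var f_a\leq p_a$, the Cauchy--Schwarz inequality gives
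\[
\bE(f_ag_{a,b})\geq p_ap_b-\sqrt{p_ap_b/k}\geq p_ap_b/2\geq\theta^2/2.
\]
The left side of \eqref{eq:pair} is then at least $2\theta+4K(K-2)\theta^2>2\theta+2(K-2)\theta=1$, a contradiction.

Hence at most $k$ of the $p_a$ are at least $\theta$. By \eqref{eq:pair}, the $k$ largest have average at most $1/2$. Since $1/2-\theta=(K-2)\theta$ and $1/K-\theta=(K-2)\theta/K$, the density of the independent set is at most
\[
\theta+\frac kL\Bigl(\frac12-\theta\Bigr)\leq\frac1K-\frac{(K-2)\theta}{2K}\leq\frac1K-\frac{K-2}{4K^2}.\qedhere
\]
\end{proof}

We now blow up the layers at different rates, so that a subgraph can only be dense at one of them.

\begin{proof}[Proof of Theorem~\ref{thm:construct}]
Take $d=\lfloor\log n/(25Lg)\rfloor$. Since $L=O(K^3)$, we have $d\geq\max\{L,(K-2)^{-2}\}$ if $C$ is large enough. Let $B=2^{4d}\geq\abs{V(H)}$ and $n_a=B^{6(Lg+a)}$. Replace each vertex in layer $a$ of $H$ by a \emph{class} of $n_a$ vertices. There are at most $Bn_L\leq e^{25Lgd}\leq n$ vertices in total. For each edge of $H$ between layers $a<b$, join each pair of vertices from the two corresponding classes independently with probability $B/n_a$. We claim that the following all hold with positive probability.
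\begin{enumerate}
\item[(i)] For each edge of $H$, any two subsets of density at least $2^{-d}$ in its two classes have an edge between them.
\item[(ii)] For each $s\in[L]$, any $x\leq B^2n_s$ vertices in the layers after $s$ span at most $2Lx$ edges.
\item[(iii)] There are at most $n_1$ cycles of length less than $g$.
\end{enumerate}
A given edge of $H$ between layers $a<b$ violates (i) with probability at most $4^{n_b}\exp(-4^dn_b)\leq e^{-n_1}$, and $H$ has at most $B^2$ edges. Given $s<L$ and $x\geq1$, property (ii) fails with probability at most
\[
\Bigl[\frac{eBn_L}{x}\Bigl(\frac{xB}{n_{s+1}}\Bigr)^{2L}\Bigr]^x
\leq\Bigl[eB^2\cdot B^{6(L-2)}\cdot B^{-3(2L-1)}\Bigr]^x=(eB^{-7})^x.
\]
The expected number of cycles in (iii) is at most $\sum_{3\leq i<g}(B^2n_L/n_1)^i\leq B^{6Lg}=n_1/B^6$. A union bound and Markov's inequality prove the claim.

Fix such an outcome, and form $G$ by deleting a vertex from each cycle of length less than $g$. Give weight $1/n_a$ to each vertex in layer $a$. By (iii), the total weight is at least $\abs{V(H)}-1\geq(1-2^{-d})\abs{V(H)}$. By (i), the classes in which an independent set of $G$ has density at least $2^{-d}$ form an independent set of $H$. Since $2^d\geq d^2\geq8K^2/(K-2)$, Lemma~\ref{lem:alpha} gives
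\[
\alpha_w(G)\leq\alpha(H)+2^{-d}\abs{V(H)}\leq(1/K-2^{-d})\abs{V(H)}.
\]
Thus $\chi_f(G)\geq K$.

Let $X\subseteq V(G)$, and take the least $s\in[L]$ with $\abs X\leq B^2n_s$. Delete the vertices of $X$ in layers before $s$. If $s>1$, there are at most $Bn_{s-1}<\abs X/B$ of these. Colour the remaining vertices according to their classes, using Lemma~\ref{lem:cuts} for this $s$. No edge meeting layer $s$ is monochromatic, and by (ii) there are at most $2L\abs X$ other edges. So some outcome has at most $4Lh\abs X/d$ monochromatic edges, and deleting an end of each leaves a bipartite graph. The proportion of $X$ that has been deleted is at most
\[
\frac1B+\frac{4Lh}{d}\leq\frac{65LK(K-2)}{\sqrt d}=O\Bigl(\frac{\sqrt g\,K^6(K-2)}{\sqrt{\log n}}\Bigr).
\]
Finally, add isolated vertices until there are exactly $n$ vertices.
\end{proof}

\section{The Hall ratio of expanders}\label{sec:hall}

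Fix $K>2$ and write $\kappa=\kappa(K)$. Throughout this section,
\[
\lambda=\sqrt{K-1},\quad\delta=\frac1{250},\quad\beta=\delta^{10},\quad
q=\Bigl\lceil\frac{\log(52K^2/\beta)}{\log\lambda}\Bigr\rceil,\quad
\ell_j=\frac{13q\sqrt j}{\sqrt{\log K}}.
\]
Note that $1<\lambda<K-1$. Also $q=O(\log K/\log(K-1))$, so there is an absolute constant $C_1$ with
\begin{equation}\label{eq:ell}
\ell_j\leq C_1\sqrt j/\kappa.
\end{equation}

For a positive integer $j$, a \emph{$j$-expander} is a graph $G$ with weights $w\colon V(G)\to(0,1]$ such that
\begin{itemize}
\item $(G,w)$ is $\lambda$-expanding,
\item $w(V(G))\leq2^j$, and the \emph{heavy} vertices, meaning those of weight greater than $1/2$, have total weight at least $2^j/j^2$, and
\item $G$ has no odd cycle of length at most $2\ell_j$.
\end{itemize}

\begin{lemma}\label{lem:key}
If $j$ is sufficiently large in terms of $K$, then every $j$-expander has a set $X$ of at least $2^{j/2}$ vertices with $\df(X)\geq\delta^2\abs X/\ell_j$.
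\end{lemma}

We first deduce the remaining results from this lemma.

\begin{proof}[Proof of Theorem~\ref{thm:colour}]
Let $c=\delta^2/(4C_1)$. Choose $j_0$ such that Lemma~\ref{lem:key} holds for all $j\geq j_0$ and
\begin{equation}\label{eq:loss}
\sum_{j\geq j_0}\bigl(j^{-2}+(2/3)^j\bigr)<1-\frac{1+\lambda}{K}.
\end{equation}
Choose an integer $q_0$ with $\lambda^{q_0}\geq2^{j_0}$. By \eqref{eq:hyp}, odd cycles have length at least $\sqrt{\log M}/(c\kappa)$, and we choose $M$ so that this exceeds $2q_0$.

Suppose that $G$ satisfies \eqref{eq:hyp} and $\chi_f(G)\geq K$. Take weights with $w(V(G))=1$ and $\alpha_w(G)\leq1/K$, and discard the vertices of weight $0$. A vertex has \emph{scale} $j$ if its weight is in $(2^{-j-1},2^{-j}]$. While vertices remain, let $j$ be the least scale present and perform the first of the following operations that applies to the current graph.
\begin{enumerate}
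\item[(1)] If an independent set $I$ has $w(N(I))<\lambda w(I)$, then record $I$ and delete $I\cup N(I)$.
\item[(2)] If the vertices of scale $j$ have total weight less than $j^{-2}$, then delete them.
\item[(3)] If there is an odd cycle of length at most $2\ell_j$, then delete its vertices.
\end{enumerate}
Whenever (1) does not apply, we have $j\geq j_0$. Indeed, the current graph is then $\lambda$-expanding and every single vertex is $q_0$-separated, so by Lemma~\ref{lem:grow} each vertex has weight at most $\lambda^{-q_0}\leq2^{-j_0}$.

For each $j$, operation (2) is used at most once. Let $X$ be the set of all vertices deleted by (3) while the least scale is $j$. By \eqref{eq:super}, $\df(X)\geq\abs X/(2\ell_j)$. If $X\neq\varnothing$, then \eqref{eq:hyp} and \eqref{eq:ell} give $\log\abs X\leq(2cC_1)^2j\leq j/4$. Hence $w(X)\leq2^{-j}e^{j/4}\leq(2/3)^j$.

Suppose that the process deletes every vertex. By \eqref{eq:loss}, operation (1) then deletes weight more than $(1+\lambda)/K$. The union of the recorded sets is independent and has weight more than $1/K$, which is impossible.

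So the process stops at a non-empty induced subgraph, with least scale $j\geq j_0$. Multiplying its weights by $2^j$ gives a $j$-expander. The set $X$ from Lemma~\ref{lem:key} satisfies
\[
\frac{\df(X)}{\abs X}\geq\frac{\delta^2\kappa}{C_1\sqrt j}=\frac{4c\kappa}{\sqrt j}>\frac{c\kappa}{\sqrt{\log\abs X}},
\]
contradicting \eqref{eq:hyp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ have $n\geq M$ vertices and $\rho(G)\leq2+c\kappa/\sqrt{\log n}$. Then every $X$ has $\df(X)\leq c\kappa\abs X/(2\sqrt{\log n})$. Since $M+\abs X\leq n^2$, this implies \eqref{eq:hyp}, and so $\chi_f(G)<K$.

Conversely, if every induced subgraph becomes bipartite after deleting a proportion at most $\eps\leq1/2$ of its vertices, then $\rho\leq2/(1-\eps)\leq2+4\eps$. So Theorem~\ref{thm:construct} gives the upper bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:folkman}]
Suppose that $f(m)\leq c\kappa(K)m/(2\sqrt{\log m})$ for all large $m$. This holds for some $K$ if $f(m)=O(m/\sqrt{\log m})$, and for $K=2+\eta$ if $f(m)=o(m/\sqrt{\log m})$. Call a set of vertices of $G\in\mathcal G_f$ \emph{bad} if it violates the inequality in \eqref{eq:hyp}. Bad sets have size $O_{f,K}(1)$, and by \eqref{eq:super} the union of two disjoint bad sets is bad. Let $Z$ be a largest bad set, or the empty set if there is none. Then $G-Z$ has no bad set, so $\chi_f(G-Z)<K$ and $\chi_f(G)<K+\abs Z$.

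Now let $f(m)=\omega(m/\sqrt{\log m})$ and fix $K$. The graphs of Theorem~\ref{thm:construct} with $g=3$ have $\df(X)\leq C_K\abs X/\sqrt{\log n}$ for some constant $C_K$. This is at most $f(\abs X)$ once $\abs X\geq m_1$, for some $m_1$ independent of $n$. If $n$ is large, then smaller sets have defect less than $1$, and hence at most $0$. So these graphs belong to $\mathcal G_f$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:key}}

Let $(G,w)$ be a $j$-expander and write $\ell=\ell_j$. We assume throughout that $j$ is large in terms of $K$. The plan is to find many cores that cannot be cut off from the rest of $G$ by a small set, and then to join them by odd paths until Lemma~\ref{lem:cores} applies. Put
\[
\tau=2j^{14},\qquad\mu=\frac{1+\lambda}2,\qquad r=\Bigl\lceil\frac{\log(2\tau)}{\log\mu}\Bigr\rceil=O_K(\log j).
\]
Take a maximal family of disjoint rooted trees in $G$, each with height at most $r$ and weight in $[\tau,\tau+1]$. Let $m_0\leq2^j$ be the number of trees.

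\begin{proposition}\label{prop:trees}
We have $m_0\geq2^j/j^{17}$.
\end{proposition}

\begin{proof}
Let $U$ be the set of vertices in the trees. Every ball of radius $r$ in $G-U$ has weight less than $\tau$, since otherwise an initial segment of a breadth-first search would give another tree.

Let $G'$ be an induced subgraph of $G-U$ with a heavy vertex $v$, and let $T_i$ be the set of ends of walks of length $i$ from $v$ in $G'$. Then $w(T_r)<\tau<\mu^rw(T_0)$, so $w(T_{i+1})<\mu w(T_i)$ for some $i<r$. Here $T_{i+1}=N_{G'}(T_i)$, and $T_i$ is independent because $2r\leq2\ell$.

Starting with $G-U$, repeatedly find such a set $T_i$ and delete $T_i\cup T_{i+1}$, until no heavy vertex is left. The union $I$ of the sets found is independent, and
\[
\lambda w(I)\leq w(N_G(I))\leq w(U)+\mu w(I).
\]
Thus $w(I)=O_K(w(U))$. Every heavy vertex is in $U$ or was deleted, so
\[
2^j/j^2\leq w(U)+(1+\mu)w(I)=O_K(w(U))=O_K(j^{14}m_0).\qedhere
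\]
\end{proof}

A \emph{bush} consists of a core and a collection of trees called \emph{twigs}. The twigs are disjoint from each other and from the core, and the root of each twig is adjacent to an outer vertex of the core. The \emph{value} of a bush is the sum of $\min\{w(T),j^8\}$ over its twigs $T$. The truncation limits the loss when one twig is destroyed.

\begin{proposition}\label{prop:bush}
Each of the $m_0$ trees contains a bush of value at least $j^{11}$ whose core has height at most $r$ and at most $j^7$ vertices. Each vertex of a twig is joined to an outer vertex by a path of length at most $r$ through that twig.
\end{proposition}

\begin{proof}
Let $T_v$ be the subtree formed by $v$ and its descendants, and call $v$ \emph{big} if $w(T_v)>j^8$. There are at most $(\tau+1)/j^8$ big vertices at each depth, so at most $j^7$ in all. Put $\vin(v)=w(T_v)$ if $v$ is not big. For big $v$, define recursively
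\[
\vout(v)=\sum_{u\text{ a child of }v}\vin(u),\qquad
\vin(v)=\max\bigl(\{j^8\}\cup\{\vout(u)\colon u\text{ a big child of }v\}\bigr).
\]

For big $v$, the tree $T_v$ contains a bush of value $\vout(v)$ whose core is rooted at $v$ and consists of big vertices. To build it, consider each child $u$ of $v$. If $\vin(u)\leq j^8$, then make $T_u$ a twig. Otherwise $\vin(u)=\vout(u')$ for a big child $u'$ of $u$, and we attach the bush for $u'$ by the path $vuu'$. All these bushes meet the requirements on sizes and lengths.

Let $W_v$ be the total weight of the vertices of $T_v$ that are not big. For big $v$, induction gives
\[
\vout(v)\vin(v)\geq\sum_{u\text{ not big}}j^8w(T_u)+\sum_{u\text{ big}}\vin(u)\vout(u)\geq j^8W_v,
\]
where the sums are over children of $v$. At the root, $W_v\geq\tau-j^7\geq j^{14}$, so $\vout(v)$ or $\vin(v)$ is at least $j^{11}$. In the second case some big child $u$ has $\vout(u)\geq j^{11}$.
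\end{proof}

Fix one such bush in each tree, and let $Q$ be the set of all vertices in their cores. Given $Z\subseteq V(G)$, a \emph{$Z$-link} from a vertex $v\notin Q\cup Z$ to a bush is a walk from $v$ to an outer vertex of its core in which every vertex except the last avoids $Q\cup Z$. For a set $S$ of bushes, let $B(S,R,Z)$ be the set of vertices with a $Z$-link of length at most $R$ to a bush in $S$. If $R\geq r$, this set contains every twig of these bushes that avoids $Z$, and so
\begin{equation}\label{eq:robust}
w(B(S,R,Z))\geq j^{11}\abs S-j^8\abs Z.
\end{equation}

Some bushes may reach far more weight than others. We next pass to a set of bushes in which this does not matter.

\begin{proposition}\label{prop:stable}
There are a set $S$ of at least $m_0/j$ bushes, a set $Z$ of at most $j^2m_0$ vertices, and an integer $R=O_K(\log j)$ such that $W\coloneqq w(B(S,R+q,Z))\geq j^9m_0$ and
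\[
w(B(S',R,Z'))\geq\beta W
\]
whenever $S'\subseteq S$ and $Z'\supseteq Z$ satisfy $\abs{S'}\geq\delta\abs S$ and $\abs{Z'\setminus Z}\leq jm_0$.
\end{proposition}

\begin{proof}
Let $k=\lfloor\log j/\log(1/\delta)\rfloor$, so that $1/j\leq\delta^k\leq1/(\delta j)$, and let $R_i=r+(k-i)q$. Start with the set $S_0$ of all bushes and with $Z_0=\varnothing$. While $i<k$ and it is possible, choose $S_{i+1}\subseteq S_i$ and $Z_{i+1}\supseteq Z_i$ with $\abs{S_{i+1}}\geq\delta\abs{S_i}$, $\abs{Z_{i+1}\setminus Z_i}\leq jm_0$, and
\[
w(B(S_{i+1},R_{i+1},Z_{i+1}))<\beta\,w(B(S_i,R_i,Z_i)).
\]
At every stage $\abs{S_i}\geq m_0/j$ and $\abs{Z_i}\leq kjm_0$, so \eqref{eq:robust} gives
\[
w(B(S_i,R_i,Z_i))\geq(j^{10}-kj^9)m_0\geq j^9m_0.
\]
If we reached $i=k$, then by Proposition~\ref{prop:trees} this weight would be at most $\beta^k2^j\leq(\delta j)^{-10}j^{17}m_0<j^9m_0$. So the process stops at some $i<k$, and we take $S=S_i$, $Z=Z_i$, and $R=R_{i+1}$.
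\end{proof}

Fix these $S$, $Z$, $R$, and $W$, and let $m=\abs S\geq2^j/j^{18}\geq2^{j/2}$. Since $R$ and $r$ are $O_K(\log j)$, we have
\begin{equation}\label{eq:short}
2R+2r+1\leq\ell.
\end{equation}
A \emph{$Z'$-connector} between distinct bushes is an odd path of length at most $\ell+2R$ that joins outer vertices of their cores and whose interior avoids $Q\cup Z'$.

\begin{proposition}\label{prop:connect}
Let $S'$ and $Z'$ be as in Proposition~\ref{prop:stable}, and assign a unit vector $\psi(a)$ to each $a\in S'$. Then there is a $Z'$-connector between two bushes $a,b\in S'$ with $\ip{\psi(a),\psi(b)}>-7/8$.
\end{proposition}

\begin{proof}
Suppose not, and let $H=G-(Q\cup Z')$. For each $v\in B(S',R,Z')$, fix a $Z'$-link of length at most $R$ to a bush $a(v)\in S'$. There is a set $Y$ of these vertices with $w(Y)\geq\beta W/2$ whose links all have the same parity. Put $\varphi(v)=\psi(a(v))$ for $v\in Y$. This uses at most $m\leq2^j$ vectors.

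Let $x,y\in Y$ be joined by an odd walk of length at most $\ell$ in $H$. Adding their links gives an odd walk of length at most $\ell+2R$ between outer vertices of $a(x)$ and $a(y)$. If $a(x)=a(y)$, then the even path between these vertices in the core completes a closed odd walk of length at most $2\ell$, which is impossible. So $a(x)\neq a(y)$. Every closed subwalk is even for the same reason, so removing closed subwalks leaves a $Z'$-connector. Hence $\ip{\varphi(x),\varphi(y)}\leq-7/8$.

Lemma~\ref{lem:gauss} with $t=\sqrt{\log K}$ now gives a set $T\subseteq Y$ that is $q$-separated in $H$ and has
\[
w(T)\geq\frac{w(Y)}{13K^2}\geq\frac{\beta W}{26K^2}\geq2\lambda^{-q}W.
\]
We also have $w(Q\cup Z')\leq(j^7+j^2+j)m_0\leq W/j$. By Lemma~\ref{lem:grow}, the vertices within distance $q$ of $T$ in $H$ have weight at least
\[
2W-\frac{\lambda^qW}{j(\lambda-1)}>W.
\]
But they all lie in $B(S,R+q,Z)$, which has weight $W$.
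\end{proof}

We now build a graph $\Gamma$ on $S$ one edge at a time, in the spirit of the cut-matching game of Khandekar, Rao, and Vazirani~\cite{KRV}. Each edge is represented by a connector, and these connectors have disjoint interiors. Initially $\Gamma$ has no edges. At each stage, let $\mathcal J$ be the family of independent sets of $\Gamma$ with size at least $(1/2-\delta)m$, and let $Z'$ be the union of $Z$ with the interiors of the connectors chosen so far.

\begin{proposition}\label{prop:step}
If $\mathcal J\neq\varnothing$ and $\abs{E(\Gamma)}\leq m/\delta$, then there is a $Z'$-connector between bushes $a,b\in S$ such that at least $\delta\abs{\mathcal J}$ members of $\mathcal J$ contain both $a$ and $b$.
\end{proposition}

\begin{proof}
We have $\abs{Z'\setminus Z}\leq2\ell m/\delta\leq jm_0$, so Proposition~\ref{prop:connect} applies to $Z'$. Let $\mathbf J$ be a uniformly random member of $\mathcal J$, and write $p_a=\bP(a\in\mathbf J)$ and $p_{ab}=\bP(a,b\in\mathbf J)$. Let
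\[
S^+=\{a\in S\colon p_a\geq1/2+\delta\},\qquad S^-=\{a\in S\colon p_a<1/2-6\delta\}.
\]
If $\abs{S^+}\geq\delta m$, then Proposition~\ref{prop:connect}, with arbitrary vectors, gives a connector between some $a,b\in S^+$, and $p_{ab}\geq p_a+p_b-1\geq2\delta$. Otherwise
\[
(1/2-\delta)m\leq\sum_{a\in S}p_a\leq(1/2+\delta)m+\delta m/2-7\delta\abs{S^-},
\]
so $\abs{S^-}\leq m/2$. For $a\in S'=S\setminus S^-$, let $\psi(a)$ be the random variable that is $1$ if $a\in\mathbf J$ and $-1$ otherwise. These are unit vectors for the inner product $\ip{\psi,\psi'}=\bE(\psi\psi')$. Proposition~\ref{prop:connect} gives a connector between some $a,b\in S'$ with
\[
-7/8<\ip{\psi(a),\psi(b)}=4p_{ab}-2p_a-2p_b+1\leq4p_{ab}-1+24\delta.
\]
Therefore $p_{ab}>1/32-6\delta>\delta$.
\end{proof}

While $\mathcal J\neq\varnothing$, add the edge $ab$ and the connector given by Proposition~\ref{prop:step}. Each step multiplies $\abs{\mathcal J}$ by at most $1-\delta$, and $2^m(1-\delta)^{m/\delta}<1$. So after at most $m/\delta$ steps we have $\alpha(\Gamma)<(1/2-\delta)m$. By Lemma~\ref{lem:cores} and \eqref{eq:short}, there is a set $X$ with
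\[
2^{j/2}\leq m\leq\abs X\leq m+\frac{(\ell+2R+2r)m}{\delta}\leq\frac{2\ell m}{\delta}
\qquad\text{and}\qquad
\df(X)\geq2\delta m\geq\frac{\delta^2\abs X}{\ell}.
\]
This proves Lemma~\ref{lem:key}.

\begin{thebibliography}{99}\small

\bibitem{ACMM} A.~Agarwal, M.~Charikar, K.~Makarychev, and Y.~Makarychev. $O(\sqrt{\log n})$ approximation algorithms for Min UnCut, Min 2CNF Deletion, and directed cut problems. \emph{Proc.\ STOC} (2005).

\bibitem{ARV} S.~Arora, S.~Rao, and U.~Vazirani. Expander flows, geometric embeddings and graph partitioning. \emph{J.\ ACM} 56 (2009).

\bibitem{BINT} V.~Bitonti, F.~Illingworth, P.~Noohi, and J.~Tan. Hypergraphs with the smallest Hall ratio are still hard to colour. arXiv:2610.20562 (2026).

\bibitem{BLMNPV} A.~Blumenthal, B.~Lidick\'y, R.~R.~Martin, S.~Norin, F.~Pfender, and J.~Volec. Counterexamples to a conjecture of Harris on Hall ratio. \emph{SIAM J.\ Discrete Math.} 36 (2022).

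\bibitem{CEK} D.~Christofides, D.~Ellis, and P.~Keevash. An approximate isoperimetric inequality for $r$-sets. \emph{Electron.\ J.\ Combin.} 20 (2013).

\bibitem{DHY} J.~Davies, M.~Hatzel, and L.~Yepremyan. Graphs with large fractional chromatic number and tiny Hall ratio. arXiv:2612.18967 (2026).

\bibitem{DOW} Z.~Dvo\v{r}\'ak, P.~Ossona de Mendez, and H.~Wu. 1-subdivisions, the fractional chromatic number and the Hall ratio. \emph{Combinatorica} 40 (2020).

\bibitem{Ed} J.~Edmonds. Paths, trees, and flowers. \emph{Canad.\ J.\ Math.} 17 (1965).

\bibitem{E59} P.~Erd\H{o}s. Graph theory and probability. \emph{Canad.\ J.\ Math.} 11 (1959).

\bibitem{EHS} P.~Erd\H{o}s, A.~Hajnal, and E.~Szemer\'edi. On almost bipartite large chromatic graphs. \emph{Ann.\ Discrete Math.} 12 (1982).

\bibitem{F} J.~H.~Folkman. An upper bound on the chromatic number of a graph. In \emph{Combinatorial Theory and its Applications II} (Balatonf\"ured, 1969), North-Holland (1970).

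\bibitem{H} L.~H.~Harper. Optimal numberings and isoperimetric problems on graphs. \emph{J.\ Combin.\ Theory} 1 (1966).

\bibitem{KRV} R.~Khandekar, S.~Rao, and U.~Vazirani. Graph partitioning using single commodity flows. \emph{J.\ ACM} 56 (2009).

\bibitem{Lee} J.~R.~Lee. On distance scales, embeddings, and efficient relaxations of the cut cone. \emph{Proc.\ SODA} (2005).

\bibitem{Me} M.~Mendel. A simple proof of the Johnson--Lindenstrauss extension theorem. arXiv:1803.03606 (2018).

\bibitem{PRS} L.~Pyber, V.~R\"odl, and E.~Szemer\'edi. Dense graphs without 3-regular subgraphs. \emph{J.\ Combin.\ Theory Ser.\ B} 63 (1995).

\bibitem{R} B.~Reed. Mangoes and blueberries. \emph{Combinatorica} 19 (1999).

\bibitem{Ro} T.~Rothvoss. Lecture notes on the ARV algorithm for sparsest cut. arXiv:1607.00854 (2016).

\bibitem{S} R.~Steiner. Fractional chromatic number vs.\ Hall ratio. \emph{Combinatorica} 45 (2025).

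\end{thebibliography}
\end{document}
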